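\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[top=3cm, bottom=2cm, left=3cm, right=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\sgn}{sgn}

\title{Total Variation and the Nazarov--Shcheglova Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Nazarov--Shcheglova conjecture for every order $n\ge2$ and every exponent $1\le p\le\infty$: on an interval, the sharp constant of the embedding $W^{n,p}_0\subset W^{1,1}_0$ is twice that of the embedding $W^{n,p}_0\subset L^\infty$. The two embeddings have the same optimizer, which is unique up to a factor, even and unimodal. Oscillating critical points are excluded by a second variation built from totally positive spline matrices. For $p=1$, the top derivative of the optimizer is a sum of $n+1$ Dirac masses.
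\end{abstract}

\maketitle

\section{Introduction}

Given an integer $n\ge2$ and an exponent $1\le p\le\infty$, we study the two maximization problems
\begin{equation}\label{constants}
V_{n,p}=\sup_{u\ne0}\frac{\|u'\|_{L^1(I)}}{\|u^{(n)}\|_{L^p(I)}}
\qquad\mbox{and}\qquad
A_{n,p}=\sup_{u\ne0}\frac{\|u\|_{L^\infty(I)}}{\|u^{(n)}\|_{L^p(I)}}.
\end{equation}
Here $I=[-1,1]$, and $u$ ranges over the space $W^{n,p}_0(I)$ of real functions in $W^{n,p}(I)$ with $u^{(k)}(\pm1)=0$ for $0\le k<n$. The total variation of such a function is at least twice its supremum norm, so $V_{n,p}\ge 2A_{n,p}$. In their survey of one-dimensional Sobolev inequalities \cite{NS}, Nazarov and Shcheglova conjectured that
\begin{equation}\label{conjecture}
V_{n,p}=2A_{n,p}\qquad\mbox{for all $n\ge2$ and $1\le p\le\infty$},
\end{equation}
and that the optimizers of the two problems coincide and are symmetric about the midpoint. Both quotients scale in the same way, so the choice of interval plays no role. When $p=1$, optimizers are sought among functions whose $n$-th derivative is a measure.

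The conjecture is known for $n=2$, see \cite{NS} and the references therein. Jleli and Samet \cite{JS} recently proved the case $(n,p)=(3,2)$, working with explicit kernels. To our knowledge, no other case of it has been published. More is known about $A_{n,p}$ alone. It was computed for $p=2$ in \cite{K} and for $n\le3$ in \cite{WKNYT}, and its relation with the approximation of splines by polynomials is developed in \cite{GS}. The additional difficulty in $V_{n,p}$ is that $u'$ could change sign any number of times, at unknown points.

We prove the whole conjecture, see Fig.~\ref{Fig_np}, and we show in addition that the optimizer is unique up to a factor. Section 3 contains the main step, for $p>1$. If $u'$ changes sign $j$ times, we translate the monotone pieces of $u^{(n)}$ independently of each other. This gives a $j$-dimensional space of perturbations of $u'$ on which the second variation is positive. Only one further constraint has to be met, namely $\int u'=0$, and therefore an optimizer has $j=1$. This gives \eqref{conjecture} for $p>1$ (Theorem~\ref{thm:sharp}).

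Section 4 shows that the optimizer is even and unique (Theorem~\ref{thm:optimizers}). It also identifies the constant as the distance from $x^{n-1}\sgn x/(n-1)!$ to the polynomials of degree less than $n$, in the norm dual to that of $L^p$. Section 5 treats $p=1$, where the optimizer is a B-spline (Theorem~\ref{thm:pone}).

Two of our tools come from the theory of widths of Sobolev classes, see Pinkus \cite{P} and Buslaev and Tikhomirov \cite{BT}. One is the counting of sign changes along a nonlinear Euler--Lagrange system. The other is the use of Jensen's inequality with the inverse of a totally positive matrix. We apply the latter to the derivative of the Euler--Lagrange system, where the boundary terms make the inequality strict.

\begin{figure}[ht!]
\centering
\begin{tikzpicture}[yscale=0.8]
\draw[->] (-0.5,0) -- (7,0) node[right] {$1/p$};
\draw[->] (-0.5,0) -- (-0.5,4.2) node[above] {$n$};
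\draw (0,0.08) -- (0,-0.08) node[below] {$0$};
\draw (3,0.08) -- (3,-0.08) node[below] {$1/2$};
\draw (6,0.08) -- (6,-0.08) node[below] {$1$};
\foreach \h/\lab in {0.8/2,1.6/3,2.4/4,3.2/5} {\node[left] at (-0.5,\h) {$\lab$};}
\draw[red,very thick] (0,0.8) -- (6,0.8);
\foreach \h in {1.6,2.4,3.2} {\draw[thick] (0,\h) -- (6,\h);}
\node[red] at (3,1.6) {\Large$\bullet$};
\node at (3,3.9) {$\vdots$};
\end{tikzpicture}
\caption{The range of the conjecture. The red segment and the red point are the cases known before. The proof below covers all the segments, including their endpoints.}
\label{Fig_np}
\end{figure}

\section{Preliminaries}

We write $r=n-1\ge1$ and $V=V_{n,p}$. We denote by $s\in[1,\infty]$ the exponent conjugate to $p$, and by $\cP_k$ the polynomials of degree at most $k$. Let $X_p$ be the space of functions $u$ on $\R$, supported in $I$, with $u^{(n)}\in L^p(\R)$. For $p=1$ we allow $u^{(n)}$ to be a finite measure, and $\|u^{(n)}\|_1$ is then its total variation. To every $u\in X_p$ we associate
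\begin{equation*}
v=u'\qquad\mbox{and}\qquad\psi=(-1)^ru^{(n)}.
\end{equation*}
The map $u\mapsto\psi$ is a bijection from $X_p$ onto the functions in $L^p(I)$, or the measures on $I$ if $p=1$, that annihilate $\cP_r$. Moreover,
\begin{equation}\label{representation}
v(x)=\int_I\frac{(y-x)_+^{r-1}}{(r-1)!}\,\psi(y)\;dy,
\end{equation}
where $t_+^0$ is the indicator function of $\{t>0\}$.

Let $\sigma\in L^\infty(I)$. The functions $g\in W^{r,\infty}(I)$ such that
\begin{equation}\label{dual eq}
g^{(r)}=\sigma-c\qquad\mbox{for some $c\in\R$}
\end{equation}
form a translate of $\cP_r$. By \eqref{representation} and Fubini's theorem, each of them satisfies $\int_I\sigma v=\int_I g\psi$. The Hahn--Banach theorem then gives
\begin{equation}\label{duality}
\sup\left\{\int_I\sigma v\;:\;u\in X_p,\ \|\psi\|_p\le1\right\}=\min\big\{\|g\|_s\;:\;g\mbox{ satisfies \eqref{dual eq}}\big\}.
\end{equation}
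For $p=1$, this holds whether $\psi$ ranges over measures or over $L^1(I)$. We have $\|v\|_1=\sup_{|\sigma|\le1}\int\sigma v$ and $2u(\xi)=\int\sgn(\xi-x)v(x)\,dx$. Hence passing to measures does not change the constants in \eqref{constants}.

On the unit ball of $X_p$ the functions $v$ are bounded in $BV(\R)$, and so they are precompact in $L^1(I)$. It follows that $V$ is attained in $X_p$. Given an optimizer $u$, we choose a measurable $\sigma:I\to\{-1,1\}$ with $\sigma v=|v|$, and a minimizer $g$ in \eqref{duality}. The left hand side of \eqref{duality} equals $V$, so
\begin{equation}\label{holder}
\|g\|_s=V\qquad\mbox{and}\qquad\int_Ig\psi=\|g\|_s\|\psi\|_p.
\end{equation}
If $p>1$, we normalize $u$ by $\|\psi\|_p=V^{s-1}$. The equality case of H\"older's inequality gives the Euler--Lagrange condition
\begin{equation}\label{EL}
\psi=|g|^{s-1}\sgn g\quad\mbox{a.e. on $\{g\ne0\}$},\qquad\int_I|v|=\int_I|g|^s=V^s.
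\end{equation}

Next we discuss sign changes. For a measure $\mu$, let $S(\mu)$ be the supremum of the integers $N$ for which there are Borel sets $E_0<E_1<\dots<E_N$ on which $\mu$ takes nonzero values of alternating sign. Functions are identified with densities. We use Rolle's theorem in the following form.

\begin{lemma}\label{lem:rolle}
If $f$ has bounded variation on an interval, then $S(f')\ge S(f)-1$. If $f\in BV(\R)$ is nonzero and has compact support, then $S(f')\ge S(f)+1$. In particular, every nonzero $u\in X_p$ satisfies
\begin{equation}\label{count}
S(\psi)\ge S(v)+r\ge S(u)+r+1.
\end{equation}
\end{lemma}

\begin{proof}
Choose continuity points at which $f$ has alternating signs. The increments of $f$ between consecutive points then alternate in sign. If the support is compact, we can add one point on each side of it.
\end{proof}

Finally, we recall some facts about splines. Given $-1<\xi_1<\dots<\xi_j<1$, we set $m=j+r$ and
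\begin{equation*}
\cS=\cP_{r-1}+{\rm span}\,\big\{(x-\xi_k)_+^{r-1}\;:\;1\le k\le j\big\}.
\end{equation*}
For $f\in\cS$ and $1\le k\le j$, we denote by $[f]_k$ the jump of $f^{(r-1)}$ at $\xi_k$. We put $\xi_k=-1$ for $k\le0$ and $\xi_k=1$ for $k>j$. The space $\cS$ has the basis of B-splines $B_1,\dots,B_m$, where $B_l(x)$ is $\xi_l-\xi_{l-r}$ times the divided difference of $t\mapsto(t-x)_+^{r-1}$ at $\xi_{l-r},\dots,\xi_l$, see \cite[Chapter IX]{dB2}. The function $B_l$ is positive on $(\xi_{l-r},\xi_l)$, and its limits at the ends of $I$ are $B_l(-1)=\delta_{l1}$ and $B_l(1)=\delta_{lm}$. The signs of the coefficients of a divided difference give
\begin{equation}\label{jumps}
(-1)^{l-k+r}[B_l]_k>0\quad\mbox{if $l-r\le k\le l$},\qquad[B_l]_k=0\quad\mbox{otherwise}.
\end{equation}
We need the total positivity theorem of Schoenberg--Whitney and Karlin, in the form proved by de Boor \cite{dB1}.

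\begin{lemma}\label{lem:TP}
Let $-1<x_1<\dots<x_h<1$ and $1\le l_1<\dots<l_h\le m$. Then $\det\big(B_{l_k}(x_i)\big)_{i,k=1}^h\ge0$, and the inequality is strict if $x_i\in(\xi_{l_i-r},\xi_{l_i})$ for every $i$.
\end{lemma}

\section{The sharp total variation inequality}

In this section $1<p\le\infty$. The identity \eqref{conjecture} rests on the following property of optimizers.

\begin{proposition}\label{prop:unimodal}
Given $n\ge2$ and $1<p\le\infty$, let $u$ be an optimizer for $V_{n,p}$. Then $u'$ has exactly one zero in $(-1,1)$, and it changes sign there.
\end{proposition}

We prove Proposition~\ref{prop:unimodal} by means of two lemmas. The first one locates the zeros of $v$ and $g$.

\begin{lemma}\label{lem:zeros}
Let $u$ be a normalized optimizer for $V$, and let $\sigma$, $g$, $c$ be as in Section 2. Then $|c|<1$, $|g(-1)|=|g(1)|>0$, and the following hold.
\begin{enumerate}[(i)]
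\item The function $v$ has finitely many zeros $\xi_1<\dots<\xi_j$ in $(-1,1)$, with $j\ge1$. It is $C^1$ near each of them, and $v'(\xi_k)\ne0$.
\item The function $g$ has exactly $m=j+r$ zeros $y_1<\dots<y_m$. It is $C^1$ near each of them, $g'(y_i)\ne0$, and $\xi_{i-r}<y_i<\xi_i$.
\item The interval $I$ splits into consecutive intervals $J_1,\dots,J_m$, with $y_i$ in the interior of $J_i$, on which $g$ is alternately strictly increasing and strictly decreasing.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:zeros}]
First, we show that $|c|<1$. Otherwise, after changing the signs of $u$, $\sigma$ and $g$, we may assume that $c\ge1$. Then $g^{(r-1)}$ is nonincreasing. If $g\ne0$ a.e., then \eqref{EL} and \eqref{count} give $S(g)\ge r+1$. Hence $S(g^{(r)})\ge1$, which is impossible.

So $\{g=0\}$ has positive measure. Let $\alpha<\beta$ be its smallest and largest accumulation points. By Rolle's theorem, $g,\dots,g^{(r-1)}$ vanish at $\alpha$ and at $\beta$. Since $g^{(r-1)}$ is monotone, $g=0$ on $[\alpha,\beta]$. On this interval $\sigma=c=1$ a.e., and thus $v\ge0$. If $\beta<1$, then $g^{(r-1)}<0$ on $(\beta,1]$ by the choice of $\beta$. Hence $g<0$ and $\psi<0$ there, and \eqref{representation} gives $v(\beta)<0$, which is false. If $\alpha>-1$, we find in the same way that $(-1)^rg<0$ on $[-1,\alpha)$. Hence $v^{(r)}<0$ there and $v(\alpha)<0$, which is also false. Therefore $g=0$ on $I$, contrary to \eqref{holder}.

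We have shown that $|c|<1$, so $g^{(r)}\ne0$ a.e. The derivative of an absolutely continuous function vanishes a.e. on the zero set of that function. Consequently $g\ne0$ a.e., then $\psi\ne0$ a.e. by \eqref{EL}, and then $v\ne0$ a.e.

Next, we consider the absolutely continuous function
\begin{equation*}
H=\frac{|g|^s}{s}+|v|-cv+\sum_{k=1}^{r-1}(-1)^kv^{(k)}g^{(r-k)}.
\end{equation*}
The derivative of the sum telescopes to
\begin{equation*}
(-1)^{r-1}v^{(r)}g'-v'g^{(r)}=-\psi g'-(\sigma-c)v',
\end{equation*}
so $H$ is constant on $I$. Integrating by parts, each term of the sum has integral $\int vg^{(r)}=V^s$. Evaluating $H$ at the endpoints and integrating it over $I$, we obtain
\begin{equation}\label{pohozaev}
\frac{|g(\pm1)|^s}{s}=H=\frac12\left(r+\frac1s\right)V^s>0.
\end{equation}
Suppose that the zeros of $v$ accumulate at some $x_0\in I$. Then $v,\dots,v^{(r-1)}$ vanish at $x_0$, and the zeros of $v^{(r-1)}$ accumulate there. Strictly between two zeros of $v^{(r-1)}$ there is a zero of $g$, by \eqref{EL}. Hence $g(x_0)=0$ and $H(x_0)=0$, contrary to \eqref{pohozaev}. So $v$ has finitely many zeros. We set $j=S(v)$, which is positive because $\int v=0$.

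Finally, we count. Let $N\ge j$ be the number of zeros of $v$ in $(-1,1)$. If $r\ge2$, we count twice those at which $v'$ vanishes. Since $v,\dots,v^{(r-1)}$ vanish at $\pm1$, Rolle's theorem gives at least $N+r+1$ distinct zeros of $v^{(r-1)}$ in $I$. Thus $g$ has at least $N+r$ distinct zeros. On the other hand, $g^{(r-1)}$ is strictly monotone on each of the $j+1$ intervals on which $v$ keeps its sign. Thus $g^{(k)}$ has at most $j+r-k$ distinct zeros for $0\le k\le r-1$.

It follows that $N=j$ and that all these bounds are attained. The zeros of consecutive derivatives of $g$ then interlace strictly, and the $j+1$ zeros of $g^{(r-1)}$ are strictly separated by $\xi_1,\dots,\xi_j$. In particular, $y_k<\xi_k<y_{k+r}$ for $1\le k\le j$. For $r\ge2$ this proves (i)--(iii), the intervals $J_i$ being separated by the zeros of $g'$. For $r=1$ we take $J_i=[\xi_{i-1},\xi_i]$. In this case $v'=-\psi$ is continuous and nonzero near each $\xi_k$, and $g'=\sigma-c$ is constant and nonzero near each $y_i$.
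\end{proof}

By Lemma~\ref{lem:zeros}, the function $\psi=|g|^{s-1}\sgn g$ is monotone on each $J_i$ and continuous at its endpoints. Let $\nu_i$ be the restriction of the measure $d\psi$ to the interior of $J_i$. It has the integrable density $(s-1)|g|^{s-2}g'$ if $p<\infty$, and it equals $\pm2\delta_{y_i}$ if $p=\infty$. For $a\in\R^m$, we define
\begin{equation*}
\nu_a=\sum_{i=1}^ma_i\nu_i,\qquad w_a(x)=\int\frac{(y-x)_+^{r-1}}{(r-1)!}\;d\nu_a(y),\qquad M_i=\int g'\;d\nu_i>0.
\end{equation*}
Thus $\nu_a$ is the first order change of $\psi$ when its $i$-th monotone piece moves to the left with speed $a_i$. The second lemma shows that the values of $w_a$ at the zeros of $v$ can be prescribed freely, and it bounds the speeds that are needed.

\begin{lemma}\label{lem:speeds}
There exists a linear map $b\mapsto a$ from $\R^j$ to $\R^m$ such that $\nu_a$ annihilates $\cP_{r-1}$, $w_a(\xi_k)=b_kv'(\xi_k)$ for $1\le k\le j$, and
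\begin{equation}\label{gain}
\sum_{i=1}^mM_ia_i^2<2\sum_{k=1}^j|v'(\xi_k)|\,b_k^2\qquad\mbox{whenever $b\ne0$}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:speeds}]
Changing signs, we may assume that $g(1)>0$. Then $v>0$ on $(\xi_j,1)$ by \eqref{representation}, and Lemma~\ref{lem:zeros} gives
\begin{equation}\label{signs}
\sgn v'(\xi_k)=(-1)^{j-k},\qquad\nu_i=(-1)^{m-i}|\nu_i|,\qquad\psi(1)>0,\qquad(-1)^m\psi(-1)>0.
\end{equation}

First, we construct a basis of $\cS$ dual to the measures $\nu_i$. Consider the $m\times m$ matrix $T_{il}=\int B_l\;d|\nu_i|$. By multilinearity, each minor of $T$ is an integral of determinants as in Lemma~\ref{lem:TP} against a product of the $|\nu_i|$. Hence all the minors are nonnegative. The principal ones are positive, because $y_i$ lies in the support of $\nu_i$ and in $(\xi_{i-r},\xi_i)$. So $T$ is invertible, and Cramer's rule gives $(-1)^{l+i}(T^{-1})_{li}\ge0$, with strict inequality for $l=i$. The splines
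\begin{equation*}
f_i=\sum_{l=1}^m\beta_{li}B_l,\qquad\beta_{li}=(-1)^{m-i}(T^{-1})_{li},
\end{equation*}
form a basis of $\cS$ and satisfy
\begin{equation}\label{dual basis}
\int f_i\;d\nu_h=\delta_{ih},\qquad(-1)^{m+l}\beta_{li}\ge0,\qquad\beta_{ii}\ne0.
\end{equation}

We define $P_{ik}=[f_i]_k\,v'(\xi_k)$. By \eqref{jumps} and \eqref{dual basis}, every nonzero term of $[f_i]_k=\sum_l\beta_{li}[B_l]_k$ has the sign $(-1)^{m+r-k}=(-1)^{j-k}$. Using \eqref{signs} and the term $l=i$, we get
\begin{equation}\label{P positive}
P_{ik}\ge0,\qquad\mbox{and}\qquad P_{ik}>0\quad\mbox{if $i-r\le k\le i$}.
\end{equation}

Next, we compute the row sums and the weighted column sums of $P$. For every $f\in\cS$ we have
\begin{equation*}
\int_{-1}^1\psi\;df=-\sum_{k=1}^j[f]_k\,v'(\xi_k).
\end{equation*}
Indeed, both sides vanish on $\cP_{r-1}$, and for $f=(x-\xi_k)_+^{r-1}/(r-1)!$ the identity is the derivative of \eqref{representation} at $\xi_k$. An integration by parts now gives
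\begin{equation*}
1=\int_{-1}^1f_i\;d\psi=\beta_{mi}\psi(1)-\beta_{1i}\psi(-1)+\sum_{k=1}^jP_{ik}.
\end{equation*}
By \eqref{signs} and \eqref{dual basis}, the terms $\beta_{mi}\psi(1)$ and $-\beta_{1i}\psi(-1)$ are nonnegative, and the second one is positive for $i=1$. Therefore,
\begin{equation}\label{rows}
\sum_{k=1}^jP_{ik}\le1\quad\mbox{for every $i$},\qquad\sum_{k=1}^jP_{1k}<1.
\end{equation}
Moreover, $g'$ belongs to $\cS$, so $g'=\sum_iM_if_i$ by \eqref{dual basis}. Its jumps are those of $\sigma$, that is $[g']_k=2\sgn v'(\xi_k)$. Hence,
\begin{equation}\label{columns}
\sum_{i=1}^mM_iP_{ik}=2|v'(\xi_k)|.
\end{equation}

Now we set $a=Pb$. The identity
\begin{equation*}
\int f\;d\nu_a=\sum_{k=1}^j[f]_k\,v'(\xi_k)\,b_k
\end{equation*}
holds for $f=f_i$, and therefore for all $f\in\cS$. Applied to polynomials and to truncated powers, it gives the first two assertions. By the Cauchy--Schwarz inequality and \eqref{rows},
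\begin{equation}\label{jensen}
a_i^2\le\Big(\sum_kP_{ik}\Big)\Big(\sum_kP_{ik}b_k^2\Big)\le\sum_kP_{ik}b_k^2.
\end{equation}
Multiplying by $M_i$, adding in $i$ and using \eqref{columns}, we obtain the non-strict form of \eqref{gain}. Suppose that equality holds, so that \eqref{jensen} is an equality for every $i$. The case $i=1$ gives $b_1=0$, by \eqref{rows} and $P_{11}>0$. For $k<j$, the case $i=k+1$ gives $b_{k+1}=b_k$, since $P_{k+1,k}$ and $P_{k+1,k+1}$ are positive by \eqref{P positive}. Thus $b=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unimodal}]
We argue by contradiction and assume that $j\ge2$. Then we can choose $b\ne0$ in Lemma~\ref{lem:speeds} such that $\int x^r\,d\nu_a=0$. With this choice, $\nu_a$ annihilates $\cP_r$.

Let $u_t\in X_p$, for small $t>0$, be a family of competitors with associated functions $v_t$ and $\psi_t$. Since $\|v_t\|_1\le V\|\psi_t\|_p$ and $V=\|g\|_s$, we have
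\begin{equation}\label{deficits}
\int_I\big(|v_t|-\sigma v_t\big)\le\|g\|_s\|\psi_t\|_p-\int_Ig\psi_t.
\end{equation}
Suppose that $v_t=v+tw+o(t)$ uniformly near each $\xi_k$, with $w$ continuous there. The integrand on the left is nonnegative. The substitution $x=\xi_k+tz$ and Fatou's lemma give
\begin{equation}\label{lower}
\liminf_{t\to0}\frac1{t^2}\int_I\big(|v_t|-\sigma v_t\big)\ge\sum_{k=1}^j\frac{w(\xi_k)^2}{|v'(\xi_k)|}.
\end{equation}
Indeed, the limiting integrand equals $2|v'(\xi_k)z+w(\xi_k)|$ between $z=0$ and $z=-w(\xi_k)/v'(\xi_k)$, and it vanishes elsewhere.

If $p<\infty$, let $\chi$ be the density of $\nu_a$, so that $\chi=a_i\psi'$ on $J_i$. We fix a compact interval $K\subset I$ of positive length on which $g$ does not vanish. For $\varepsilon>0$ we set
\begin{equation*}
\chi_\varepsilon=\chi\,\mathbf 1_{\{|g|>\varepsilon\}}-\pi_\varepsilon\mathbf 1_K,
\end{equation*}
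where $\pi_\varepsilon\in\cP_r$ is chosen so that $\chi_\varepsilon$ annihilates $\cP_r$. Then $\pi_\varepsilon\to0$ and $\chi_\varepsilon\to\chi$ in $L^1(I)$ as $\varepsilon\to0$. We take $\psi_t=\psi+t\chi_\varepsilon$. By \eqref{representation}, $v_t=v+tw_\varepsilon$, where $w_\varepsilon$ is continuous and converges uniformly to $w_a$. The function $\chi_\varepsilon$ is bounded, and $|\psi|$ is bounded away from zero on its support. Since $g=|\psi|^{p-1}\sgn\psi$, Young's inequality and Taylor's formula bound the right hand side of \eqref{deficits} by
\begin{equation*}
\int_I\left(\frac{|g|^s}{s}+\frac{|\psi_t|^p}{p}-g\psi_t\right)=\frac{t^2}{2}(p-1)\int_I|\psi|^{p-2}\chi_\varepsilon^2+o(t^2).
\end{equation*}
Moreover, $(p-1)|\psi|^{p-2}\psi'=g'$ a.e., and so
\begin{equation*}
\lim_{\varepsilon\to0}\,(p-1)\int_I|\psi|^{p-2}\chi_\varepsilon^2=\sum_{i=1}^ma_i^2\int_{J_i}g'\psi'=\sum_{i=1}^mM_ia_i^2.
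\end{equation*}
We use \eqref{lower} and then let $\varepsilon\to0$. Since $w_a(\xi_k)=b_kv'(\xi_k)$, we arrive at
\begin{equation}\label{second variation}
\sum_{k=1}^j|v'(\xi_k)|\,b_k^2\le\frac12\sum_{i=1}^mM_ia_i^2.
\end{equation}

If $p=\infty$, we move the jumps $y_1,\dots,y_m$ of $\psi=\sgn g$. The moments $\int x^l\psi$, for $0\le l\le r$, are smooth functions of the positions of the jumps. Their differential has rank $r+1$, by the Vandermonde determinant. Its kernel contains $a$, because $\nu_a$ annihilates $\cP_r$. The implicit function theorem gives functions $\psi_t$ with values $\pm1$ which annihilate $\cP_r$, have the same sign pattern as $\psi$, and jump at the points $y_i-ta_i+O(t^2)$. By \eqref{representation}, $v_t=v+tw_a+o(t)$ uniformly near each $\xi_k$. For $r=1$ we use here that $\xi_k\ne y_i$. The right hand side of \eqref{deficits} is
\begin{equation*}
2\int_{\{\psi_t\ne\psi\}}|g|=t^2\sum_{i=1}^m|g'(y_i)|\,a_i^2+o(t^2)=\frac{t^2}2\sum_{i=1}^mM_ia_i^2+o(t^2).
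\end{equation*}
So \eqref{second variation} holds in this case too.

In both cases \eqref{second variation} contradicts \eqref{gain}. Hence $j=1$.
\end{proof}

\begin{theorem}\label{thm:sharp}
Given $n\ge2$ and $1<p\le\infty$, we have $V_{n,p}=2A_{n,p}$, and the two problems in \eqref{constants} have the same optimizers.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:unimodal}, an optimizer $u$ for $V_{n,p}$ satisfies $\|u'\|_1=2\|u\|_\infty$. Together with $V_{n,p}\ge2A_{n,p}$, this gives the identity and shows that $u$ is an optimizer for $A_{n,p}$. Conversely, an optimizer for $A_{n,p}$ satisfies $\|u'\|_1\ge2\|u\|_\infty=V_{n,p}\|u^{(n)}\|_p$.
\end{proof}

\section{Optimizers}

In this section, we compare an optimizer with its reflection. We then compute the sharp constant.

\begin{theorem}\label{thm:optimizers}
Given $n\ge2$ and $1<p\le\infty$, the optimizers in \eqref{constants} are the nonzero multiples of a single function $U$. This function is even, and $U'<0$ on $(0,1)$.
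\end{theorem}

\begin{proof}
Let $u$ be a normalized optimizer. By Proposition~\ref{prop:unimodal}, after a change of sign we have $\sigma(x)=\sgn(x-\xi)$ a.e., for some $\xi\in(-1,1)$. We introduce the reflections
\begin{equation}\label{reflections}
\tilde u(x)=u(-x),\qquad\tilde\psi(x)=(-1)^n\psi(-x),\qquad\tilde g(x)=(-1)^ng(-x),
\end{equation}
so that $\tilde\psi$ is associated with $\tilde u$. The difference $d=g-\tilde g$ satisfies
\begin{equation}\label{difference}
d^{(r)}(x)=\sgn(x-\xi)-\sgn(x+\xi)-2c,\qquad\mbox{and hence}\qquad S(d^{(r)})\le2.
\end{equation}
By Lemma~\ref{lem:zeros}, $g$ has exactly $n$ zeros, all simple, and $|g(1)|=|g(-1)|$. Therefore $d(\pm1)=0$.

Assume that $\xi\ne0$. Then $u-\tilde u$ is odd and nonzero, so \eqref{count} gives $S(\psi-\tilde\psi)\ge r+2$. By \eqref{EL}, $\psi$ and $\tilde\psi$ are the same nondecreasing function of $g$ and $\tilde g$, respectively. Hence $S(d)\ge r+2$. Since $d(\pm1)=0$, Lemma~\ref{lem:rolle} applied to the extension of $d$ by zero gives $S(d')\ge r+3$. Differentiating $r-1$ more times, we find $S(d^{(r)})\ge4$, contrary to \eqref{difference}.

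Thus $\sigma=\sgn x$ for every optimizer, up to sign, and we may use the same $g$ for all of them. As $g\ne0$ a.e., \eqref{EL} determines $\psi$, and hence $u$. The reflection $\tilde u$ is a normalized optimizer with the same $\sigma$, so $\tilde u=u$. We take $U=-u$.
\end{proof}

\subsection{The value of the constant}
In dual form, the result is a sharp estimate for polynomial approximation. We include the case $p=1$, which relies on Theorem~\ref{thm:pone} below.

\begin{corollary}\label{cor:dual}
Given $r=n-1\ge1$ and conjugate exponents $1\le p,s\le\infty$, we have
\begin{equation*}
V_{n,p}=2A_{n,p}=\frac1{r!}\min_{Q\in\cP_r}\|x^r\sgn x-Q\|_{L^s(I)}.
\end{equation*}
Every $f\in W^{r,\infty}(I)$ satisfies
\begin{equation*}
\min_{Q\in\cP_r}\|f-Q\|_{L^s(I)}\le V_{n,p}\,\|f^{(r)}\|_{L^\infty(I)},
\end{equation*}
with equality if and only if $f^{(r)}$ is a multiple of $\sgn x$.
\end{corollary}

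\begin{proof}
For $|\sigma|\le1$, the supremum in \eqref{duality} is attained and is at most $V$. It equals $V$ if and only if $\sigma v=|v|$ a.e. for some optimizer. By Theorems~\ref{thm:optimizers} and~\ref{thm:pone}, this means that $\sigma=\pm\sgn x$ a.e.
\end{proof}

\begin{remark}
For $p=2$, the known value $A_{n,2}^{-2}=2^{2n-1}\big((n-1)!\big)^2(2n-1)$, see \cite{K}, gives
\begin{equation*}
V_{n,2}=\frac{2^{3/2-n}}{(n-1)!\,\sqrt{2n-1}}.
\end{equation*}
\end{remark}

\section{The case $p=1$}

At this endpoint, Chebyshev's alternation theorem takes the place of the second variation.

\begin{theorem}\label{thm:pone}
Given $n\ge2$, we have $V_{n,1}=2A_{n,1}$. The optimizers of both problems in $X_1$ are the nonzero multiples of a single even function $U$, with $U'<0$ a.e. on $(0,1)$. The measure $U^{(n)}$ consists of $n+1$ atoms, two of them at $\pm1$. In particular, neither supremum is attained in $W^{n,1}_0(I)$.
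\end{theorem}

\begin{proof}
Let $u$ be an optimizer for $V$ with $\|\psi\|_1=1$, and let $\sigma$, $g$, $c$ be as in Section 2. By \eqref{holder}, the positive part of $\psi$ is concentrated on $\{g=V\}$, and its negative part on $\{g=-V\}$.

First, we identify $\sigma$ and $\psi$. By the alternation theorem, there are points $x_0<\dots<x_{r+1}$ in $I$ at which $g$ takes the values $\pm V$ alternately. Thus $S(g^{(r)})\ge1$, which gives $|c|<1$. The measures on these points that annihilate $\cP_r$ are the multiples of the divided difference, whose weights alternate in sign. Let $\psi_1$ be the multiple with norm one and with the signs of $g$, and let $u_1$, $v_1$ be the associated functions. Then
\begin{equation*}
V=\int_Ig\;d\psi_1=\int_I\sigma v_1\le\|v_1\|_1\le V.
\end{equation*}
So $u_1$ is an optimizer and $\sigma v_1=|v_1|$ a.e. We must have $x_0=-1$ and $x_{r+1}=1$. Otherwise, stretching $u_1$ to the whole of $I$ would preserve $\|v_1\|_1$ and decrease $\|\psi_1\|_1$.

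By \eqref{count}, $S(v_1)=1$. Suppose that the spline $v_1$ vanishes on some interval $(x_i,x_{i+1})$. By \eqref{representation}, the atoms of $\psi_1$ on each side of that interval annihilate $\cP_{r-1}$. This requires at least $2r+2$ atoms, and there are only $r+2$. Hence $v_1\ne0$ a.e. in $I$, and after a change of sign $\sigma(x)=\sgn(x-\xi)$ a.e., for some $\xi\in(-1,1)$.

If $r\ge2$, then $g^{(r-1)}$ has at most two zeros, so $g'$ has at most $r$. These are $x_1,\dots,x_r$. If $r=1$, the only interior extremum of $g$ is $x_1=\xi$. In both cases $\{|g|=V\}=\{x_0,\dots,x_{r+1}\}$, and therefore $\psi=\psi_1$. In particular $\|u'\|_1=2\|u\|_\infty$. As in Theorem~\ref{thm:sharp}, we deduce that $V_{n,1}=2A_{n,1}$ and that the optimizers coincide.

Next, we show that $\xi=0$. If $r=1$, then $u$ is a hat function with vertex at $\xi$, and $\|u'\|_1/\|u''\|_1=(1-\xi^2)/2$. This forces $\xi=0$.

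Let $r\ge2$, and assume that $\xi\ne0$. We use the reflections \eqref{reflections}, and we set $d=g-\tilde g$ and $\mu=\psi-\tilde\psi$. Then \eqref{difference} holds, and $d(\pm1)=0$ by alternation. Since $g'$ differs from $2(x-\xi)_+^{r-1}/(r-1)!$ by an element of $\cP_{r-1}$, we have $\int g'\,d\psi=2v(\xi)=0$. Only the atoms at $\pm1$ contribute to this integral, so
\begin{equation}\label{balance}
\psi(\{1\})\,g'(1)=\tilde\psi(\{1\})\,\tilde g'(1).
\end{equation}
As $v>0$ just to the left of $1$, we have $g(1)=\tilde g(1)=V$. Since $g'(\pm1)\ne0$, all four factors in \eqref{balance} are positive.

The function $u-\tilde u$ is odd and nonzero. By \eqref{count}, $\mu$ has $r+3$ atoms of alternating sign. At an atom $z$ with $\mu(\{z\})>0$, either $g(z)=V$ or $\tilde g(z)=-V$, and so $d(z)\ge0$. In the same way, $d(z)\le0$ if $\mu(\{z\})<0$. If $\mu(\{1\})\ne0$, then \eqref{balance} gives $\mu(\{1\})\,d'(1)<0$. So $d$ has the sign of $\mu(\{1\})$ just to the left of $1$. The analogous statement holds at $-1$, because $d$ and $\mu$ have the same parity.

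We have thus found $r+3$ points of $(-1,1)$ at which $d$ is alternately nonnegative and nonpositive. Together with $\pm1$, they divide $I$ into $r+4$ intervals, over which the increments of $d$ are alternately nonnegative and nonpositive. If $d$ is constant on none of them, then $S(d')\ge r+3$ and $S(d^{(r)})\ge4$, contrary to \eqref{difference}.

So $d$ is constant on some interval. By \eqref{difference} and $|c|<1$, the function $d^{(r)}$ is a nonzero constant on $(-|\xi|,|\xi|)$. Hence that interval lies in $[-1,-|\xi|]$ or in $[|\xi|,1]$, where $d$ is a polynomial. By parity and $d(\pm1)=0$, we get $d=0$ on both of these sets. Then $d^{(r-1)}(\pm\xi)=0$, which is impossible because $d^{(r)}$ is a nonzero constant between these two points.

Thus $\sigma=\sgn x$ for every optimizer, up to sign, and we may use the same $g$ for all of them. Since $g$ determines $\psi_1$, the optimizer is unique up to a factor. It is even, as in the proof of Theorem~\ref{thm:optimizers}.
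\end{proof}

\end{document}
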